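\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\sad}{\leftrightarrow}

\begin{document}

\title{Torus knots at cobordism distance one: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feller and Park classified the pairs of torus knots at cobordism distance one,
up to a single undecided pair. We give a short proof of their theorem. The
cobordisms are obtained by brief computations in the braid groups, in which one
identity for the full twist serves for all ten sporadic pairs. For the converse,
we reduce the bound coming from $\nu^+$ to one divisibility condition.
\end{abstract}

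\maketitle

\section{Introduction}\label{sec:intro}

Throughout, knots and surfaces are smooth and oriented. A \emph{cobordism}
between knots $K$ and $K'$ in $S^3$ is a connected surface in $S^3\times[0,1]$
that runs from $K$ to $K'$, and the \emph{cobordism distance} $d(K,K')$ is the
least genus of such a surface. It equals the $4$-ball genus $g_4(K\#-K')$, where
$-K'$ is the reversed mirror image of $K'$. The distance from the positive torus
knot $T_{p,q}$ to the unknot is its genus $(p-1)(q-1)/2$, by the work of
Kronheimer and Mrowka~\cite{KM}. For the distance between two torus knots no
general formula is available.

There are several partial results. Baader estimated the distance up to a
constant factor for most pairs, and computed it for $T_{r,sm}$ and
$T_{s,rm}$~\cite{Baader}. Feller computed it when the two braid indices add up
to at most six~\cite{Feller}. Bodn\'ar, Celoria, and Golla~\cite{BCG} obtained a
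lower bound for all pairs from the Heegaard Floer invariant $\nu^+$ of Hom and
Wu~\cite{HW}. Building on these results, Feller and Park proved the following.

\begin{theorem}[{\cite[Theorem 1.2]{FP}}]\label{thm:main}
Let $K$ and $K'$ be distinct non-trivial positive torus knots. Then $d(K,K')=1$
whenever $\{K,K'\}$ is among
\begin{enumerate}[font=\upshape]
\item\label{f1} $\{T_{2,2n+1},T_{2,2n+3}\}$ with $n\geq1$,
\item\label{f2} $\{T_{3,3n+1},T_{3,3n+2}\}$ with $n\geq1$,
\item\label{f3} $\{T_{3n+1,9n+6},T_{3n+2,9n+3}\}$ with $n\geq1$,
\item\label{f4} $\{T_{2n+1,4n+6},T_{2n+3,4n+2}\}$ with $n\geq1$,
\item\label{f5} $\{T_{2,5},T_{3,4}\}$, $\{T_{2,7},T_{3,5}\}$,
  $\{T_{2,11},T_{3,7}\}$, $\{T_{2,13},T_{3,8}\}$,
\item\label{f6} $\{T_{2,7},T_{3,4}\}$, $\{T_{2,9},T_{3,5}\}$,
  $\{T_{2,11},T_{4,5}\}$, $\{T_{3,7},T_{4,5}\}$, $\{T_{3,10},T_{4,7}\}$,
  $\{T_{4,9},T_{5,7}\}$.
\end{enumerate}
Every other pair has $d(K,K')\geq2$, with the possible exception of
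\begin{enumerate}[font=\upshape]
\setcounter{enumi}{6}
\item\label{f7} $\{T_{3,14},T_{5,8}\}$.
\end{enumerate}
\end{theorem}

This note gives a shorter proof of Theorem~\ref{thm:main}. As in~\cite{FP}, the
pair~\eqref{f7} remains undecided. Apart from elementary facts about braids, we
quote only the inequality $\nu^+\leq g_4$ and the formula of~\cite{BCG}, both of
which the original proof also uses.

\subsection*{Constructing cobordisms from the full twist}
The proof in~\cite{FP} takes \eqref{f3} and~\eqref{f4} from~\cite{Baader}, and
takes \eqref{f1}, \eqref{f2}, \eqref{f5}, and half of~\eqref{f6}
from~\cite{Feller}. The last three pairs are handled by three separate sequences
of braid diagrams, on six, seven, and eight strands.

Here the ten pairs in \eqref{f5} and~\eqref{f6} all come from a one-line
identity, Lemma~\ref{lem:twist}, applied on three, four, and five strands. The
identity lets us trade a strand of a suitable braid for one saddle move. We also
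include a short algebraic proof of Baader's construction, so that every
cobordism is built in the text and no diagrams are needed.

Removing generators from a braid word until it destabilizes is a familiar
device; it appears in~\cite{Feller,FP} and, for crossing changes,
in~\cite{BLSS}. On three strands our identity gives back cobordisms of the kind
behind~\cite[Theorem~1]{Feller}. For the last three pairs of~\eqref{f6}, the
plan of deleting one crossing and adding another is that of~\cite{FP}.

\subsection*{Obstructing cobordisms by a divisibility condition}
The bound from $\nu^+$ compares the semigroups $\langle p,q\rangle$ and
$\langle p',q'\rangle$ of the two knots term by term. The idea of applying it to
the first few terms is due to Feller and Park. They distinguish cases according
to the difference of the genera, then $p'-p$, and then $q-q'$, and they choose a
suitable term in each subcase. We instead look at the place where $q'$ occurs in
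$\langle p',q'\rangle$. This one comparison shows, in all cases at once, that
$q'$ is within two of $2p$ or $3p$. The genus formula then becomes a condition
$(p-1)\mid N$ with $-1\leq N\leq4$, from which the list in
Theorem~\ref{thm:main} can be read off.

\section{Proof of Theorem~\ref{thm:main} Part 1: braid identities}
\label{sec:construction}

We write $L\sad L'$ if the oriented links $L$ and $L'$ differ by one oriented
saddle move. If two knots differ by two saddle moves, the trace of these moves
has no local extrema and is therefore connected. Its Euler characteristic is
$-2$, so it is a genus one cobordism. The goal of this section is the following.

\begin{proposition}\label{prop:existence}
In each of the pairs \eqref{f1}--\eqref{f6}, the two knots differ by two saddle
moves.
\end{proposition}

Let $B_n$ be the braid group with Artin generators $a_1,\dots,a_{n-1}$. We
regard $B_{n-1}$ as a subgroup of $B_n$ and write $\sim$ for conjugacy.
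Inserting or deleting a letter $a_i$ in a braid word changes the closure by a
saddle move. If all but one occurrence of $a_{n-1}$ is deleted, the last one can
be removed by a Markov destabilization. This proves our first lemma.

\begin{lemma}\label{lem:erase}
Suppose that a word in $B_n$ contains $a_{n-1}$ exactly $m\geq1$ times and does
not contain $a_{n-1}^{-1}$. Erase these $m$ letters and read the result in
$B_{n-1}$. Then the two closures differ by $m-1$ saddle moves.\qed
\end{lemma}

Set
\[
\delta_n=a_1a_2\cdots a_{n-1},\qquad z_n=\delta_n^n,\qquad
J_n=a_{n-1}\cdots a_2a_1\,a_1a_2\cdots a_{n-1}.
\]
The closure of $\delta_n^q\in B_n$ is the torus link $T_{n,q}$, and the full
twist $z_n$ is central in $B_n$. Conjugation by the half twist exchanges $a_i$
and $a_{n-i}$. The braid relations give $a_i\delta_n=\delta_na_{i-1}$ for
$2\leq i\leq n-1$. Since $\delta_n=\delta_{n-1}a_{n-1}$, induction on $r$ yields
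\begin{equation}\label{eq:power}
\delta_n^r=\delta_{n-1}^r\,a_{n-1}a_{n-2}\cdots a_{n-r}
\qquad\text{for }1\leq r\leq n-1.
\end{equation}
Taking $r=n-1$ and multiplying on the right by $\delta_n$, we recover the
standard relation $z_n=z_{n-1}J_n$.

The families \eqref{f3} and~\eqref{f4} are instances of Baader's construction.

\begin{lemma}[{\cite[Proposition 1]{Baader}}]\label{lem:baader}
For $2\leq r<s$ and $m\geq1$, the links $T_{s,rm}$ and $T_{r,sm}$ differ by
$(s-r)(m-1)$ saddle moves.
\end{lemma}

\begin{proof}
Put $\rho=a_{r-1}\cdots a_1$, and let $\beta_n=\rho^{s-n}\delta_n^r\in B_n$ for
$r\leq n\leq s$. If $n>r$, then \eqref{eq:power} expresses $\beta_n$ as a word
with a single $a_{n-1}$. Erasing this letter leaves
\[
\rho^{s-n}\,\delta_{n-1}^r\,a_{n-2}\cdots a_{n-r}
=\rho^{s-n}\,\rho\,\delta_{n-1}^r=\beta_{n-1},
\]
because moving these generators to the left past
$\delta_{n-1}^r=z_{n-1}\delta_{n-1}^{-(n-1-r)}$ lowers their indices by $n-1-r$.
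By Lemma~\ref{lem:erase}, the closures of $\beta_n^m$ and $\beta_{n-1}^m$ differ
by $m-1$ saddle moves. At the two ends we have $\beta_s^m=\delta_s^{rm}$ and,
since $\rho\sim\delta_r$ in $B_r$, also
$\beta_r^m=(\rho^{s-r}z_r)^m\sim\delta_r^{sm}$.
\end{proof}

The next lemma is the source of all the sporadic cobordisms.

\begin{lemma}\label{lem:twist}
Let $n\geq3$, and write $x=a_{n-2}$ and $y=a_{n-1}$. Then
\begin{equation}\label{eq:twist}
z_n\,xy=z_{n-1}\,y\,J_{n-1}\,xyx.
\end{equation}
Consequently, for every $w\in B_{n-1}$, the closures of
\[
z_n\,w\,xy\in B_n\qquad\text{and}\qquad z_{n-1}\,w\,J_{n-1}\,x^2\in B_{n-1}
\]
differ by one saddle move.
\end{lemma}

\begin{proof}
We have $z_n\,xy=z_{n-1}J_n\,xy=z_{n-1}\,yJ_{n-1}\,yxy$, and $yxy=xyx$. For the
second claim, multiply \eqref{eq:twist} on the left by $w$ and apply
Lemma~\ref{lem:erase} to the two letters $y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:existence}]
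For \eqref{f1} and~\eqref{f2}, delete two letters from $\delta_2^{2n+3}$ and
$\delta_3^{3n+2}$, respectively. For \eqref{f3} and~\eqref{f4}, apply
Lemma~\ref{lem:baader} with $(r,s,m)=(3n+1,3n+2,3)$ and $(2n+1,2n+3,2)$,
respectively. In the rest of the proof we abbreviate $a_1,a_2,a_3$ to $a,b,c$.

\smallskip\noindent\textbf{Three strands.}
For $m\geq0$ and $k\geq1$, let $L_{m,k}$ be the closure of $z_3^ma^kb\in B_3$.
Then $L_{0,k}=T_{2,k}$ and $L_{m,1}=T_{3,3m+1}$. Also $L_{m,3}=T_{3,3m+2}$,
because $abab=a^2ba\sim a^3b$. For $n=3$, identity~\eqref{eq:twist} reads
$z_3\,ab=a^2ba^3ba$, so
\[
z_3^ma^kb=z_3^{m-1}a^{k+1}\,b\,a^3ba\qquad\text{for }m\geq1.
\]
Deleting the first displayed $b$ on the right leaves a conjugate of
$z_3^{m-1}a^{k+5}b$. Hence $L_{m,k}\sad L_{m-1,k+5}$. In particular,
\begin{equation}\label{eq:chains}
\begin{aligned}
T_{3,4}&\sad T_{2,6}, &\qquad T_{3,7}&\sad L_{1,6}\sad T_{2,11},\\
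T_{3,5}&\sad T_{2,8}, &\qquad T_{3,8}&\sad L_{1,8}\sad T_{2,13}.
\end{aligned}
\end{equation}
As $T_{2,k}\sad T_{2,k\pm1}$, this settles~\eqref{f5} and the first two pairs
of~\eqref{f6}.

\smallskip\noindent\textbf{Four strands.}
We have $\delta_4^5=z_4\,abc$. Using \eqref{eq:power} and the fact that $a$ and
$b$ commute with $z_4z_3$, we also have
\[
\delta_4^7=z_4z_3\,cba\sim z_4z_3\,acb=z_4z_3\,cab\sim z_4z_3\,abc.
\]
So Lemma~\ref{lem:twist} applies to $T_{4,5}$ and $T_{4,7}$ with
$w=z_3^{m-1}a$, where $m=1$ and $m=2$, respectively. Since $ab\,a=b\,ab$, the
resulting $3$-braid is
\[
z_3^m\,a\,(ba^2b)\,b^2=z_3^m\,b^2ab^4\sim z_3^m\,b^6a\sim z_3^m\,a^6b.
\]
Therefore
\[
T_{4,5}\sad L_{1,6}\qquad\text{and}\qquad
T_{4,7}\sad L_{2,6}\sad L_{3,1}=T_{3,10}.
\]
Together with~\eqref{eq:chains}, this settles $\{T_{2,11},T_{4,5}\}$,
$\{T_{3,7},T_{4,5}\}$, and $\{T_{3,10},T_{4,7}\}$.

\smallskip\noindent\textbf{Five strands.}
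By~\eqref{eq:power},
$\delta_5^7=z_5\,(abc)^2a_4c\sim z_5\,(c\,abc\,ab)\,ca_4$. Apply
Lemma~\ref{lem:twist} with $w=c\,abc\,ab$. Since $J_4=z_4(ab)^{-3}$, the
resulting $4$-braid is $z_4^2\gamma$, where
\[
\gamma=c\,abc\,(ab)^{-2}c^2
\sim c^3\,bc\,b^{-1}a^{-1}b^{-1}
=bc\,b^2a^{-1}b^{-1}
\sim cb^2a^{-1}.
\]
Here the first conjugacy uses $ac=ca$, and the following equality uses
$c\,bc=bc\,b$. Inserting an $a$ between the two letters $b$ of $cb^2a^{-1}$
gives $c\,bab\,a^{-1}=cab\sim\delta_4$. As $z_4^2\delta_4=\delta_4^9$, two
saddle moves lead from $T_{5,7}$ to $T_{4,9}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} Part 2: comparing semigroups}
\label{sec:obstruction}

Let $K=T_{p,q}$ and $K'=T_{p',q'}$, where $2\leq p<q$ and $2\leq p'<q'$ are
coprime pairs. Let $0=\Gamma(0)<\Gamma(1)<\cdots$ be the elements of the
semigroup $\langle p,q\rangle$ of non-negative integer combinations of $p$ and
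$q$. Define $\Gamma'$ from $p'$ and $q'$ in the same way. The difference
$e=g(K')-g(K)$ of the genera satisfies
\begin{equation}\label{eq:genus}
2e=(p'-1)(q'-1)-(p-1)(q-1).
\end{equation}
We need two published facts about $\nu^+$.

\begin{proposition}[{\cite[Proposition 2.4]{HW}, \cite[Theorem 1.1]{BCG}}]
\label{prop:nu}
Every knot satisfies $\nu^+\leq g_4$. For $K$ and $K'$ as above,
\[
\pushQED{\qed}
\nu^+(K\#-K')=\max\Bigl\{0,\ \max_{n\geq0}\bigl(\Gamma'(n)-\Gamma(n)\bigr)-e\Bigr\}.
\qedhere\popQED
\]
\end{proposition}

Applying this to both orderings of the two knots, we get
\begin{equation}\label{eq:bound}
|\Gamma'(n)-\Gamma(n)-e|\leq d(K,K')\qquad\text{for all }n\geq0.
\end{equation}
What remains is arithmetic.

\begin{proposition}\label{prop:arith}
Suppose that $K\neq K'$ and that
\begin{equation}\label{eq:star}
|\Gamma'(n)-\Gamma(n)-e|\leq1\qquad\text{for all }n\geq0.\tag{$*$}
\end{equation}
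Then $\{K,K'\}$ is one of the pairs \eqref{f1}--\eqref{f7}.
\end{proposition}

\begin{proof}
By symmetry, assume that $k=p'-p\geq0$. For $n=0$ and $n=1$,
condition~\eqref{eq:star} gives $|e|\leq1$ and $k\leq e+1$. We
rewrite~\eqref{eq:genus} as
\begin{equation}\label{eq:genus2}
(p-1)(q-q')=k(q'-1)-2e.
\end{equation}
If $k=0$, then $q\neq q'$, so $(p-1)|q-q'|=2$ and the pair is in \eqref{f1}
or~\eqref{f2}.

Now let $k\geq1$, so that $e\in\{0,1\}$. Since $q'-1\geq p+1$, the right side
of~\eqref{eq:genus2} is at least $p+1-2e$, which exceeds $(p-1)(1-e)$. Thus
$q>q'+1-e$.

Let $j\geq2$ be the integer with $(j-1)p'<q'<jp'$. The sequence $\Gamma'$ begins
\[
0,\ p',\ \dots,\ (j-1)p',\ q',
\]
so $\Gamma'(j)=q'$. By~\eqref{eq:star}, $\Gamma(j)\leq q'+1-e<q$. Hence $\Gamma$
begins $0,p,\dots,jp$. For $n=j-1$ and $n=j$, condition~\eqref{eq:star} now
gives
\[
(j-1)k\leq e+1\qquad\text{and}\qquad q'=jp+i\ \text{ with }\ |i-e|\leq1.
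\]
The first inequality leaves four choices for $(e,k,j)$, and each allows three
values of $i$. Substituting $q'=jp+i$ on the right side of~\eqref{eq:genus2}, we
find
\[
q=q'+jk+\frac{N}{p-1},\qquad\text{where }N=k(i+j-1)-2e.
\]
So $p-1$ divides $N$, and $p$ determines $p'$, $q'$, and $q$. The table lists
all solutions. Those in square brackets violate coprimality.
\[
\begin{array}{c|r|r|l}
(e,k,j)& i & N & (p,q;\,p',q')\\ \hline
(0,1,2)&-1& 0&(p,2p+1;\,p+1,2p-1)\\
       & 0& 1&(2,7;\,3,4)\\
       & 1& 2&(2,9;\,3,5),\ (3,10;\,4,7)\\ \hline
(1,1,2)& 0&-1&(2,5;\,3,4)\\
       & 1& 0&(p,2p+3;\,p+1,2p+1)\\
       & 2& 1&[2,9;\,3,6]\\ \hline
(1,1,3)& 0& 0&(p,3p+3;\,p+1,3p)\\
       & 1& 1&(2,11;\,3,7)\\
       & 2& 2&(2,13;\,3,8),\ [3,15;\,4,11]\\ \hline
(1,2,2)& 0& 0&(p,2p+4;\,p+2,2p)\\
       & 1& 2&(2,11;\,4,5),\ [3,12;\,5,7]\\
       & 2& 4&[2,14;\,4,6],\ (3,14;\,5,8),\ (5,17;\,7,12)
\end{array}
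\]
Consider the four rows with $N=0$. In the first, coprimality excludes $p=2$, and
$p=3,4$ give pairs in~\eqref{f6}. In the second, $p=2$ gives a pair
in~\eqref{f5}. In the third, coprimality forces $p\equiv1\pmod 3$, which
gives~\eqref{f3}. In the fourth, it forces $p$ to be odd, which
gives~\eqref{f4}. Every unbracketed solution with $N\neq0$ is in
\eqref{f5}--\eqref{f7}, except for $(5,17;\,7,12)$.

Three cases are left, and in each of them we write out the beginning of the two
sequences.
\[
\begin{array}{l|c|l}
(p,q;\,p',q')&e&\Gamma\text{ (above) and }\Gamma'\text{ (below)}\\ \hline
(p,2p+1;\,p+1,2p-1),\ p\geq5&0&0,\ p,\ 2p,\ 2p+1,\ 3p,\ 3p+1\\
 & &0,\ p+1,\ 2p-1,\ 2p+2,\ 3p,\ 3p+3\\ \hline
(p,2p+3;\,p+1,2p+1),\ p\geq3&1&0,\ p,\ 2p,\ 2p+3\\
 & &0,\ p+1,\ 2p+1,\ 2p+2\\ \hline
(5,17;\,7,12)&1&0,\ 5,\ 10,\ 15\\
 & &0,\ 7,\ 12,\ 14
\end{array}
\]
Each time the last terms shown satisfy $|\Gamma'(n)-\Gamma(n)-e|=2$,
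contradicting~\eqref{eq:star}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $d(K,K')=0$, then \eqref{eq:bound} gives first $e=0$ and then
$\Gamma=\Gamma'$. A semigroup determines its minimal generators, so $K=K'$.
Distinct knots therefore have $d(K,K')\geq1$, and
Proposition~\ref{prop:existence} shows that equality holds for the pairs
\eqref{f1}--\eqref{f6}. Conversely, if $d(K,K')=1$, then \eqref{eq:bound}
implies~\eqref{eq:star}, and by Proposition~\ref{prop:arith} the pair is one of
\eqref{f1}--\eqref{f7}.
\end{proof}

\end{document}
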